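\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\pl}{\partial}
\newcommand{\tpl}{\tilde{\partial}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lead}{\operatorname{lead}}
\def\qed{\hfill $\Box$ \medskip}

\title{A short proof of the decomposition theorem\\ for labelled complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with better parameters, of Keevash's theorem on decompositions of labelled complexes, which underlies his results on coloured and directed designs. Besides standard concentration inequalities, the only substantial result that we quote is a theorem on almost perfect matchings. We also show that for directed hypergraphs the integrality hypothesis of the theorem cannot always be replaced by the degree conditions proposed for it.
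\end{abstract}

\section{Introduction}

Why should a decomposition problem have a solution once its fractional and integral relaxations do? For clique decompositions of hypergraphs this was first explained by Keevash \cite{K1}, in his proof of the existence of designs. He later found a much more general theorem, in which edges may carry colours and orders and vertices may be divided into parts. This is the main theorem of \cite{KC} (Theorem 4.18 there, and Theorem 3.1 of \cite{K2}). It remains in regular use as a black box, see e.g.\ \cite{FL,WLS}.

To our knowledge, the only proof of the general theorem is that in \cite{K2}. It needs a randomised algebraic template, cascades, a clique exchange algorithm, a description of the decomposition lattice, and a construction of bounded integral decompositions. For ordinary designs there are further proofs by Glock, K\"uhn, Lo and Osthus \cite{GKLO}, by Delcourt and Postle \cite{DP} (see also \cite{DKP}), and by Keevash \cite{K3}. The last of these is the closest to ours. It controls the coefficients in an integral decomposition by `local decoders', which express a multiple of a single edge as an integer combination of cliques. These do not exist in general, as noted in \cite{K2}. For example, in a tripartite graph every combination of triangles puts equal weight on the three bipartite pieces.

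We prove the general theorem in the outline of \cite{DP,K3}: set aside a reserve and an absorber, cover almost everything else, push the remainder into the reserve, and absorb. Three ideas keep the proof short.
\begin{enumerate}
\item We work with arbitrary maps into a larger vertex set, and return to the given complex by a random \emph{retraction}. Together with M\"obius inversion, this gives real solutions with small coefficients, and shows that all relations between blocks are spanned by short ones. No description of the lattice is needed.
\item We express each block as a short combination of blocks from a sparse family, built from a Reed--Solomon code. Averaging over translations gives a bounded real solution in this family. As the relations are short, Beck--Fiala rounding \cite{BF} makes it a bounded \emph{integer} solution. This replaces both the integral absorber and the local decoders of \cite{K3}.
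\item We turn the result into an absorber using one round of exchanges.
\end{enumerate}

We state the theorem in section \ref{sec:theory} and give two routine probabilistic lemmas in section \ref{sec:random}. The three ideas occupy sections \ref{sec:ret}, \ref{sec:int} and \ref{sec:abs}, and section \ref{sec:proof} completes the proof. In section \ref{sec:di} we turn to the common generalisation of the applications in \cite{KC}, which is Theorem 7.4 there.\footnote{Statements and numbers refer to the arXiv version of \cite{KC}.} We show that it is false as stated, and prove it with its degree conditions replaced by the existence of an integral decomposition. Some open questions follow in section \ref{sec:end}.

\section{General theory} \label{sec:theory}

The definitions in the first two subsections are those of \cite{KC} in condensed form. Our running example is the decomposition of a digraph into cyclic triangles. Throughout, $V=[n]$, $q>r \ge 1$ and\footnote{The case $q=r$ is formally allowed in \cite{KC}. Then every molecule is a single atom, so one must allow repeated molecules, and there is nothing to prove.}
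\[ Q=\tbinom{q}{r}, \qquad h=8^q, \qquad k=8^{q^2}, \qquad \delta=k^{-9}. \]

\subsection{Labelled complexes and extensions}

\begin{defn}
A \emph{$[q]$-complex} $\Phi$ on $V$ is a set of injections $\psi:B \to V$ with $B \sub [q]$ that is closed under restriction. We call the elements of $[q]$ \emph{positions}. We write $\Phi_B$ for the maps with domain $B$, and $\Phi_j$ for those on $j$ positions. For $\Sigma \le S_q$, let $\Sigma^B$ be the set of restrictions of members of $\Sigma$ that have image $B$. We call $\Phi$ \emph{$\Sigma$-adapted} if $\psi\sigma \in \Phi$ for all $\psi \in \Phi_B$ and $\sigma \in \Sigma^B$.
\end{defn}

\begin{defn}
A map into $[q] \times [h]$ is \emph{partite} if it sends each position $i$ into $\{i\} \times [h]$. An \emph{extension} $(J,F,\phi)$ consists of a $[q]$-complex $J$ of partite maps, a set $F \sub V(J)$, and an injection $\phi:F \to V$ with $\phi\psi \in \Phi$ for each $\psi \in J$ with image in $F$.

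For $\Phi' \sub \Phi_r$, we call $(\Phi,\Phi')$ \emph{$(\omega,h)$-extendable} if for every extension there are at least $\omega n^{|V(J) \sm F|}$ injections $\phi^+:V(J) \to V$ extending $\phi$ such that $\phi^+\psi \in \Phi$ for all $\psi \in J$, and $\phi^+\psi \in \Phi'$ for all $\psi \in J_r$ with image not contained in $F$.
\end{defn}

\subsection{Atoms and molecules}

\begin{defn}
Let $\Phi$ be $\Sigma$-adapted. Let $\mc{A}$ be a set of \emph{shapes}, each $A \in \mc{A}$ being specified by a list of vectors $\gamma^A_\theta \in \mb{Z}^D$, for $\theta \in \Sigma^B$ and $B \in \binom{[q]}{r}$. For such $B$ and $\psi \in \Phi_B$, let $\gamma^A(\psi) \in (\mb{Z}^D)^{\Phi_r}$ equal $\gamma^A_\theta$ at each $\psi\theta$ and zero elsewhere. The nonzero vectors $\gamma^A(\psi)$ are the \emph{atoms}. We call $\gamma$ \emph{elementary} if the set of atoms is linearly independent.

A \emph{molecule} is a pair $\mu=(A,\phi)$ with $\phi \in \Phi_q$. We write $\pl\mu=\sum_{|B|=r} \gamma^A(\phi|_B)$ for the sum of its atoms, and extend $\pl$ linearly. The \emph{lattice} $\langle \gamma(\Phi) \rangle$ is the integer span of the $\pl\mu$. A \emph{decomposition} of $G$ is a set $\mc{D}$ of molecules with $\pl\mc{D}=G$.
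\end{defn}

\begin{defn}
Let $\gamma$ be elementary and let $G=\sum_x G_x x$ be an integer combination of atoms $x$. We call $G$ \emph{$(\gamma,c,\omega)$-regular} if all $G_x \ge 0$, and the molecules $\mu$ whose atoms all have $G_x>0$ can be given weights $y_\mu \in [\omega n^{r-q},\omega^{-1}n^{r-q}]$ so that $(\pl y)_x=(1 \pm c)G_x$ for all $x$. Let $\gamma[G]^A$ be the set of $\psi \in \Phi_r$ such that $\gamma^A(\psi)$ is zero or an atom $x$ with $G_x>0$.
\end{defn}

\begin{theo} \label{main}
For any $q>r$ and $D$ there are $\omega_0$ and $n_0$ such that the following holds when $n>n_0$, $n^{-\delta}<\omega<\omega_0$ and $c \le \omega^k$. Let $\Phi$ be a $\Sigma$-adapted $[q]$-complex on $[n]$ and let $\gamma$ be elementary. Suppose $G \in \langle \gamma(\Phi) \rangle$ is $(\gamma,c,\omega)$-regular and $(\Phi,\gamma[G]^A)$ is $(\omega,h)$-extendable for each $A \in \mc{A}$. Then $G$ has a decomposition.
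\end{theo}

This contains \cite[Theorem 4.18]{KC}, which makes the stronger assumptions given by $h=2^{50q^3}$, $\delta=2^{-10^3q^5}$ and $c \le \omega^{h^{20}}$.

\subsection{Faces and labels}

We now extract all that we need to know about $\gamma$. Let $E_A$ be the set of $B \in \binom{[q]}{r}$ on which $\gamma^A(\psi)$ is nonzero. We discard any shape with $E_A=\es$. By independence, at most $Dq!$ atoms are supported on any $\psi\Sigma^B$, so $|\mc{A}| \le (Dq!+1)^Q$.

For $B \in E_A$ and $B' \in E_{A'}$, call $\sigma:B' \to B$ in $\Sigma^B$ an \emph{isomorphism} from $(A',B')$ to $(A,B)$ if $\gamma^{A'}_\theta=\gamma^A_{\sigma\theta}$ for all $\theta \in \Sigma^{B'}$. Isomorphisms are closed under composition and inversion. Comparing entries shows that two atoms $\gamma^A(\psi)$ and $\gamma^{A'}(\psi')$ are equal iff $\psi'=\psi\sigma$ for an isomorphism $\sigma$. This description makes sense outside $\Phi$.

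\begin{defn}
Let $W \supseteq V$ be finite. A \emph{face} is a pair $(A,\psi)$, where $\psi:B \to W$ is any map with $B \sub [q]$. It is a \emph{label} if $B \in E_A$, and a \emph{virtual molecule} if $B=[q]$.

We call $(A,\psi)$ and $(A',\psi\sigma)$ \emph{equivalent} if $\psi$ is injective, $\sigma \in \Sigma^B$, and either $|B|<r$ or $\sigma$ is an isomorphism. Every other face is equivalent only to itself. A \emph{virtual atom} is an equivalence class of labels. We identify the atoms with the classes of labels in $\Phi$.

For a virtual molecule $\mu=(A,\phi)$, let $\tpl\mu=\sum_{B \in E_A}(A,\phi|_B)$ be the formal sum of its labels, and let $\pl\mu$ be the sum of their classes.
\end{defn}

In our example $q=3$, $r=2$, $\Sigma=S_3$ and there is one shape. Atoms are arcs. Each arc has three labels, as it can play the role of $12$, $23$ or $31$ in a triangle.

\begin{defn}
Let $X$ be a set of atoms. A face $(A,\psi)$ is \emph{in $X$} if $\psi \in \Phi$ and every label obtained by restricting it has its atom in $X$. Let $\mc{M}(X)$ be the set of molecules in $X$. We call $X$ \emph{$\kappa$-extendable} if $(\Phi,\{\psi \in \Phi_r: (A,\psi) \text{ is in } X\})$ is $(\kappa,h)$-extendable for every $A$.
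\end{defn}

Thus our hypothesis is that $\supp G=\{x:G_x>0\}$ is $\omega$-extendable.

\subsection{Conventions}

We assume the hypotheses of Theorem \ref{main} until its proof is complete. Implicit constants depend only on $q$ and $D$. We identify multisets with vectors, and write $|\Psi|$ for the vector of absolute values of $\Psi$. By `norm' we mean the $\ell_1$-norm.

A multiset of sets, labels, atoms or molecules is \emph{$b$-bounded} if each $(r-1)$-subset of $V$ lies in at most $bn$ of its members. Then each $j$-set with $j<r$ lies in at most $bn^{r-j}$ members. Each $r$-set carries $O(1)$ atoms. We fix
\[ M=n^{1/k^8}, \qquad \eta=M^{-k}, \qquad \text{a prime } t \in [\eta^{-4k},2\eta^{-4k}], \]
and note that $\omega^{-k}<M$.

\section{Random choices} \label{sec:random}

We write whp if the failure probability is smaller than every power of $1/n$, so that polynomially many such events hold together. We use two standard inequalities.
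\begin{itemize}
\item (Chernoff) If $Z_i \in [0,m]$ has expectation at most a constant $a_i$ given the past, then whp $\sum Z_i \le 2\sum a_i+m\log^2 n$.
\item (McDiarmid \cite{McD}) If $Z$ is a function of independent variables, the $i$th of which affects it by at most $a_i$, then $\mb{P}(Z \le \mb{E}Z-s) \le \exp(-2s^2/\sum a_i^2)$.
\end{itemize}

\begin{lemma} \label{sparse}
Let $X$ be $\kappa$-extendable, $m \ge M$ and $\kappa\beta^k \ge m^{-1/3}$. Partition $V$ into classes of size at most $2n/m$, and mark each multiset of $r$ classes independently with probability $\beta$. Then whp the atoms of $X$ whose multiset of classes is marked form a $\kappa\beta^k/2$-extendable set.
\end{lemma}

\nib{Proof.}
Fix a shape and an extension $(J,F,\phi)$, and let $v=|V(J) \sm F|$. Let $Z$ count those $\phi^+$ given by extendability for which $\phi^+\psi$ is marked whenever $\psi \in J_r$ has image not contained in $F$. As $|J_r| \le Qh^r \le k$, we have $\mb{E}Z \ge \kappa\beta^k n^v$. Each multiset is relevant to $O(n^v/m)$ maps $\phi^+$, and these numbers sum to $O(n^v)$. So $Z \ge \mb{E}Z/2$ with probability $1-\exp(-\Omega(m^{1/3}))$. \qed

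Next we give a form of the random greedy algorithm of \cite{K1,K3}.

\begin{defn}
A \emph{task} is a $q$-graph with $O(1)$ vertices, some of which (the \emph{roots}) are vertices of $V$. We call its edges \emph{blocks}. It comes with $O(1)$ \emph{anchors}, which are sets of at least $r$ roots such that the roots of any block lie in a single anchor. A \emph{solution} places the $v$ non-roots at distinct further vertices of $V$. An $r$-subset of a block is \emph{new} if it contains a non-root, and so is any atom or label of the block on that set.
\end{defn}

\begin{lemma} \label{greedy}
Let $\kappa \le 1$ and $n^{-1/2} \le b \le \kappa^2/\log n$. Take a sequence of tasks whose anchors form an $O(b)$-bounded multiset, and an $O(b)$-bounded set of forbidden $r$-sets. Suppose that each task has $\Omega(\kappa n^v)$ permitted solutions, however the earlier tasks are solved. Then we can choose permitted solutions so that the blocks form an $O(b/\kappa)$-bounded multiset, and no new $r$-set is forbidden, lies in an anchor, or lies in a block of an earlier task.
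\end{lemma}

\nib{Proof.}
Solve the tasks in order, choosing uniformly among the permitted solutions that obey the last condition. Stop if the blocks cease to be $Cb/\kappa$-bounded, where $C$ is a large constant. Until then the $r$-sets to be avoided are $O(Cb/\kappa)$-bounded, so they exclude $O(Cb/\kappa)n^v=o(\kappa n^v)$ solutions. Hence any $j$ non-roots take given values with probability $O(\kappa^{-1}n^{-j})$, with a constant independent of $C$.

Fix an $(r-1)$-set $f$. If a block contains $f$ then the set $g$ of its roots in $f$ lies in an anchor. For given $g$ this can happen in $O(bn^{r-|g|})$ tasks, each time with probability $O(\kappa^{-1}n^{|g|-r+1})$. By Chernoff, whp $f$ lies in $O(bn/\kappa)$ blocks. So for large $C$ whp we never stop. \qed

\section{Retractions} \label{sec:ret}

In this section $X$ is $\kappa$-extendable, with $\kappa \ge n^{-1/2}$. We will replace every face by a combination of faces in $X$. The construction follows the acyclic carrier argument from topology, with cones chosen at random as in Gromov \cite{Gr}.

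\subsection{Filling}

Fix a shape. A \emph{chain} on $B$ is an integer combination of faces in $X$ with this shape and with domain $B$; we call these faces its \emph{terms}. Restriction extends linearly to chains. A random set $N \sub V$ is \emph{spread} if $\mb{P}(S \sub N)=O((\kappa n)^{-|S|})$ whenever $|S| \le q$.

\begin{lemma} \label{fill}
Let $\es \ne B \sub [q]$. For each $C \subsetneq B$ let $c_C$ be a chain on $C$ of norm $O(1)$, where $c_C|_{C'}=c_{C'}$ for $C' \sub C$. Then there are a random chain $c_B$ on $B$ of norm $O(1)$ and a spread set $N$ such that $c_B|_C=c_C$ for all $C \subsetneq B$, and each term of $c_B$ is a restriction of a term of some $c_C$, extended by values in $N$.
\end{lemma}

\nib{Proof.}
Suppose first that the given terms use fewer than $h$ vertices at each position, and no vertex at two positions. By extendability there are at least $\kappa n^{|B|}$ injections $z:B \to V$, avoiding these vertices, such that $\chi \cup z|_{B \sm C}$ is in $X$ for every term $\chi$ of every $c_C$. For any such \emph{apex} $z$ we can take
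\begin{equation} \label{cone}
c_B=\sum_{C \subsetneq B} (-1)^{|B \sm C|+1}\, c_C \cup z|_{B \sm C}.
\end{equation}
Indeed, on restricting to $B \sm \{i\}$ the summands for $C$ and $C \cup \{i\}$ cancel in pairs, leaving only $c_{B \sm \{i\}}$.

In general we treat the terms separately. For each restriction $\chi$ of a given term, with domain $C$ say, and each $I \sub B \sm C$, we define a chain $\chi * I$ on $C \cup I$ such that
\[ \chi * \es=\chi \quad \text{and} \quad (\chi * I)|_{B'}=\chi|_{C \cap B'} * (I \cap B') \ \text{ for } B' \sub C \cup I. \]
We use induction on $|C \cup I|$. For $I \ne \es$, the prescribed proper restrictions use only the vertices of $\chi$ and of at most $2^q$ earlier apexes, each at a single position. So we can apply \eqref{cone}. We choose the apex uniformly among the at least $\kappa n^{|C \cup I|}/2$ options that avoid all given terms and all earlier apexes.

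Now define $c_B$ by \eqref{cone} with $c_C * (B \sm C)$ in place of $c_C \cup z|_{B \sm C}$. The same cancellation applies. Let $N$ be the set of vertices of the $O(1)$ apexes. Given the past, an apex has $j$ specified values with probability at most $2\kappa^{-1}n^{-j}$, so $N$ is spread. \qed

\begin{lemma} \label{retract}
For any finite $W \supseteq V$ there is a random linear map $\rho$, taking each face to a chain of norm $O(1)$ with the same shape and domain, with the following properties.
\begin{enumerate}
\item It fixes the faces in $X$, and induces a map on virtual atoms with $\pl\rho=\rho\pl$.
\item If a virtual molecule $\mu$ and a molecule $\nu$ agree in $j$ positions then $\mb{E}|(\rho\mu)_\nu|=O(\kappa^{-q}n^{j-q})$.
\item Suppose $|W| \le 2n$, and $\mc{N}$ is a set of virtual molecules of which at most $m$ extend any map on $j$ positions. Then whp each $j$-set lies in $O(m\kappa^{-q}\log^2 n)$ members of the multiset $\sum_{\mu \in \mc{N}}|\rho\mu|$.
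\end{enumerate}
\end{lemma}

\nib{Proof.}
We define $\rho$ by induction on the number of positions, so that it commutes with restriction. A face in $X$, such as an empty face, is fixed and has $N(A,\psi)=\es$. From each other equivalence class choose one face $(A,\psi)$. Apply Lemma \ref{fill} to the chains $\rho(A,\psi|_C)$, independently for different classes, to obtain $\rho(A,\psi)$ and a spread set $N(A,\psi)$.

For an equivalent face $(A',\psi\sigma)$, use the same set $N$ and replace each term $(A,\chi)$ by the equivalent face $(A',\chi\sigma)$. This is well defined, as $\psi$ is injective and so $\sigma$ is unique. It commutes with restriction, as corresponding proper restrictions of the two faces are equivalent. This proves (i).

By induction, every term $(A,\phi')$ of $\rho(A,\phi)$ has the following form. There are sets $B_1 \subsetneq \dots \subsetneq B_l$ and a partition $(I_0,\dots,I_l)$ of the domain, with empty parts allowed, such that
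\begin{equation} \label{flag}
\phi'=\phi \text{ on } I_0, \qquad I_i \sub B_i \ \text{ and } \ \phi'(I_i) \sub N(A,\phi|_{B_i}) \ \text{ for } i \in [l].
\end{equation}
There are $O(1)$ choices for the $B_i$ and $I_i$, and each set $N$ here is spread given the previous ones. This proves (ii).

For (iii), fix $A$, the $B_i$, the $I_i$, and an injection $g:I \to V$ on $j$ positions. Let $j_i=|I \cap (I_0 \cup \dots \cup I_i)|$. Let $Z_i$ count the $(A,\phi) \in \mc{N}$ with $\phi=g$ on $I \cap I_0$ and $g(I \cap I_{i'}) \sub N(A,\phi|_{B_{i'}})$ for $1 \le i' \le i$. By \eqref{flag} it suffices to bound $Z_l$. We have $Z_0=O(mn^{j-j_0})$.

Condition on the choices for fewer than $|B_i|$ positions. Then $Z_i$ has mean $O((\kappa n)^{j_{i-1}-j_i})Z_{i-1}$, and is a sum of independent variables, one for each class of faces $(A,\phi|_{B_i})$. Each variable is $O(mn^{j-j_i})$, since the class and $g$ leave $O(1)$ options for $\phi$ on $B_i \cup (I \cap I_0)$, which has at least $j_i$ positions. By Chernoff and induction, whp $Z_i=O(m\kappa^{-j_i}n^{j-j_i}\log^2 n)$. As $j_l=j$, this proves (iii). \qed

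\subsection{Solutions and relations}

A \emph{relation} is an integer combination $\zeta$ of virtual molecules with $\pl\zeta=0$. The next proof uses a variant of Hoeffding's decomposition \cite{Ho} to reduce to vertex sets of bounded size.

\begin{lemma} \label{linear} Let $L \in \mb{R}^X$.
\begin{enumerate}
\item If $L$ is in the lattice then $L=\pl\Psi$ for some $\Psi \in \mb{Z}^{\mc{M}(X)}$.
\item If $L$ is in the real span of the lattice then $L=\pl y$ for some $y \in \mb{R}^{\mc{M}(X)}$ with $\|y\|_\infty=O(\kappa^{-q}n^{r-q}\|L\|_\infty)$.
\item The kernel of $\pl$ on $\mb{R}^{\mc{M}(X)}$ is spanned by relations of norm $O(1)$.
\end{enumerate}
\end{lemma}

\nib{Proof.}
Let $W=V \cup Z$, where $Z$ is a set of $q$ extra vertices, and take $\rho$ from Lemma \ref{retract}. For (i), apply $\rho$ to any integer solution.

For $T \sub V$ and an injection $\psi$ into $V$, let $P_T\psi$ be the average of all injections obtained from $\psi$ by keeping its values in $T$ and replacing its other values by elements of $Z$. This operation commutes with restriction and with $\psi \mapsto \psi\sigma$. So it acts on molecules and atoms, and commutes with $\pl$. Let
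\[ \Pi_T=\sum_{S \sub T}(-1)^{|T \sm S|}P_S. \]
Then $\sum_T \Pi_T=P_V$ is the identity, and $\Pi_T\psi=0$ unless the image of $\psi$ contains $T$. Also, $\Pi_T\psi$ is a combination of maps into $T \cup Z$. For $|T| \le q$, the operator $\pl$ on virtual molecules in $T \cup Z$ is one of $O(1)$ integer matrices. Thus it has a right inverse of norm $O(1)$ on its image, and its kernel is spanned by relations of norm $O(1)$.

For (iii), if $y \in \mb{R}^{\mc{M}(X)}$ and $\pl y=0$, then each $\Pi_Ty$ lies in such a kernel, and $y=\rho y=\sum_{|T| \le q}\rho\Pi_Ty$.

For (ii), each $\Pi_TL$ lies in such an image. So $\Pi_TL=\pl y_T$, where $y_T$ lives on $T \cup Z$ and has norm $O(\sum_{x \supseteq T}|L_x|)$. Let $y=\mb{E}\sum_{|T| \le r}\rho y_T$. Then $\pl y=\mb{E}\rho L=L$. For any set $S$ we have $\sum_{T \supseteq S}\|y_T\|_1=O(n^{r-|S|}\|L\|_\infty)$. Summing over subsets $S$ of the vertex set of a molecule $\nu$, Lemma \ref{retract}(ii) gives
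\[ |y_\nu| \le \sum_S O(\kappa^{-q}n^{|S|-q}) \sum_{T \supseteq S}\|y_T\|_1=O(\kappa^{-q}n^{r-q}\|L\|_\infty), \]
as required. \qed

\section{Integral absorbers} \label{sec:int}

Given a suitable sparse set $R$ of atoms, we will find one sparse family of molecules that generates every lattice vector $L \sub R$ with small coefficients.

\subsection{A sparse network}

Take a prime $p \in [n/t,2n/t]$ and regard $V$ as a subset of $W=\mb{F}_t \times \mb{F}_p$. A virtual molecule is then a triple $(A,u,w)$ with $u \in \mb{F}_t^q$ and $w \in \mb{F}_p^q$. Vectors in $\mb{F}_p^q$ act on these by translating $w$.

For a prime field $\mb{F}$ of order at least $q$, let $\mc{C}(\mb{F})$ be the set of \emph{codewords} $(f(1),\dots,f(q))$, where $f$ is a polynomial of degree less than $r$. Let $\lead(w)$ be the coefficient of degree $r-1$ in the polynomial of $w$. There is a unique codeword with any $r$ given coordinates. There is also a codeword with any $r-1$ given coordinates and any given value of $\lead$.

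Mark each multiset of $r$ elements of $\mb{F}_t$ independently with probability $\eta$. Let $K$ be the set of atoms in $\supp G$ whose multiset of $\mb{F}_t$-coordinates is marked. Let $U$ be the set of $u \in \mc{C}(\mb{F}_t)$ such that $u|_B$ is marked for some $r$-set $B$. We fix a marking such that
\begin{itemize}
\item $K$ is $t^{-1/3}$-extendable, and
\item $O(\eta t)$ members of $U$ have any $r-1$ given coordinates.
\end{itemize}
The first property holds whp by Lemma \ref{sparse}, as $\omega\eta^k/2 \ge t^{-1/3}$. For the second, the $t$ codewords with the given coordinates differ in every other coordinate. So for each $B$ any multiset occurs at most $r$ times as $u|_B$, and Chernoff applies.

Let $\lambda=\lfloor p/t^q \rfloor$ and choose disjoint intervals $[l_u,l_u+\lambda)$ in $\mb{F}_p$, one for each $u \in \mb{F}_t^q$. Define
\begin{align*}
\Gamma&=\{0,1,2,4,\dots,2^{\lfloor \log_2 p \rfloor}\}^q, \qquad S=\{s \in \mc{C}(\mb{F}_p): \lead(s) \in [0,\lambda)\},\\
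\mc{N}_0&=\{(A,u,w+d): A \in \mc{A},\ d \in \Gamma,\ w \in \mc{C}(\mb{F}_p), \text{ and } u \in U \text{ or } \lead(w)=l_u\}.
\end{align*}
Our network is $\mc{N}=\mc{N}_0+S$. Note that $|S|=\lambda p^{r-1} \ge n^r/t^{2q}$, and that
\begin{equation} \label{thin}
\begin{split}
&\text{a map on $r$ positions extends to $O(|\Gamma|)$ members of $\mc{N}$,}\\
&\text{a map on $r-1$ positions extends to $O(|\Gamma|\eta n)$ members of $\mc{N}$.}
\end{split}
\end{equation}
Indeed, fix $A$ and $d$. In the two cases there are respectively $1$ or $p$ choices of the codeword $w$, and at most $1$ or $O(\eta t)$ choices of $u \in U$. At most one further $u$ has $\lead(w)$ in its interval.

Call $(A,u,w)$ \emph{marked} if $u|_B$ is marked for all $B \in E_A$. Every molecule in $K$ is marked. Let $\ell=\log^r n$.

\begin{lemma} \label{route}
For each marked $\mu$ there is an integer combination $\tau\mu$ of members of $\mc{N}_0$, of norm $O(\ell)$, with $\tpl\tau\mu=\tpl\mu$.
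\end{lemma}

\nib{Proof.}
Fix $A$. For $d \in \Gamma$ with support $C$, define the \emph{cube}
\[ [u,w;d]=\sum_{I \sub C}(-1)^{|I|}(A,u,w+d_I), \]
where $d_I$ agrees with $d$ on $I$ and is zero elsewhere. We show by downward induction on $|C| \le r$ that if $(A,u,w)$ is marked then $[u,w;d]$ has the same image under $\tpl$ as a combination of $\mc{N}_0$ of norm $O(\log^{r-|C|}n)$. The case $C=\es$ is the lemma.

Suppose $|C|=r$. The cube restricts to zero on every other $r$-set of positions. So its image is zero if $C \notin E_A$. Otherwise the image is unchanged on replacing $u$ and $w$ by the codewords that agree with them on $C$. Then $u \in U$, so the new cube is supported in $\mc{N}_0$.

Suppose $|C|<r$. Take a codeword $w'$ that agrees with $w$ on $C$ and has $\lead(w')=l_u$. Then $[u,w';d]$ is supported in $\mc{N}_0$. By binary expansion, we can pass from $w$ to $w'$ in $O(\log n)$ steps, each adding some $e \in \Gamma$ supported on one position outside $C$. As
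\[ [u,w'';d]-[u,w''+e;d]=[u,w'';d+e], \]
the induction hypothesis applies to each step. \qed

Translates of $\tau$ work equally well. For $s \in S$ let $\tau_s\mu=\tau(\mu-s)+s$, and let $\bar\tau$ be the average of the $\tau_s$, extended linearly. For any real vector $y$ on marked virtual molecules, $\bar\tau y$ is supported in $\mc{N}$ and $\tpl\bar\tau y=\tpl y$, so $\pl\bar\tau y=\pl y$. Averaging evens out the load: for any $\nu$,
\begin{equation} \label{load}
|(\bar\tau y)_\nu| \le \frac{\|y\|_\infty}{|S|}\sum_{\mu}\sum_{s \in S}|(\tau\mu)_{\nu-s}| \le \frac{\|y\|_\infty}{|S|}\sum_\mu \|\tau\mu\|_1=O(\ell t^{2q}n^{q-r}\|y\|_\infty).
\end{equation}

\subsection{Rounding}

We include the proof of the rounding lemma of Beck and Fiala \cite{BF}. Its point for us is that any number of the vectors may share a coordinate.

\begin{lemma} \label{BF}
Let $\zeta_1,\dots,\zeta_m$ be vectors of norm at most $b$, and let $a_i \in \mb{R}$. Then there are $a'_i \in \mb{Z}$ with $\|\sum(a_i-a'_i)\zeta_i\|_\infty \le b$.
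\end{lemma}

\nib{Proof.}
Call $i$ \emph{free} if $a_i \notin \mb{Z}$. Call a coordinate $\nu$ \emph{heavy} if the sum of $|(\zeta_i)_\nu|$ over free $i$ exceeds $b$. While there are free indices, they outnumber the heavy coordinates. So we can move the free $a_i$ along a line that fixes the heavy coordinates of $\sum a_i\zeta_i$, until one of them becomes an integer. Repeat this. Each $a_i$ stays in its unit interval, so a coordinate changes by at most $b$ in total after it ceases to be heavy. \qed

\begin{lemma} \label{intabs}
Let $R \sub K$ be $t^{-k^3-1}$-bounded. Then there is an $M\eta$-bounded multiset $\mc{Q}$ of molecules, with each $r$-set in at most $M$ members, such that every lattice vector $L \sub R$ is $\pl\Psi$ for an integer vector $\Psi$ with $|\Psi| \le \mc{Q}$.
\end{lemma}

\nib{Proof.}
First we choose molecules that will spread $L$ thinly. Let $m=\lceil \sqrt{M} \rceil$ and $R_0=R$. For $i=1,\dots,k^3$, use Lemma \ref{greedy} with $\kappa=t^{-1/3}$ to choose $m$ molecules in $K$ through each atom of $R_{i-1}$, forbidding all $r$-sets used so far. Let $R_i$ be the set of their new atoms. Each round loses a factor $O(mt^{1/3}) \le t$, so $R_i$ is $t^{i-k^3-1}$-bounded, and the lemma applies throughout. The set $\mc{Q}_1$ of chosen molecules is $O(1/t)$-bounded, and has each $r$-set in $O(m)$ members.

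Now let $L_0=L \sub R$ be in the lattice. In round $i$, give weight $(L_{i-1})_x/m$ to each molecule chosen for $x \in R_{i-1}$, and subtract these weighted molecules from $L_{i-1}$. The result $L_i$ is supported in $R_i$ and has $\|L_i\|_\infty \le m^{-i}$. Thus we obtain $y_1 \in [-1,1]^{\mc{Q}_1}$ with $\|L-\pl y_1\|_\infty \le m^{-k^3} \le t^{-3q}$.

By Lemma \ref{linear}(ii), $L-\pl y_1=\pl y_2$ for some $y_2 \in \mb{R}^{\mc{M}(K)}$ with $\|y_2\|_\infty=O(t^{q/3-3q}n^{r-q})$. By \eqref{load}, the vector $y=y_1+\bar\tau y_2$ has $\|y\|_\infty \le 2$. It is supported in $\mc{Q}_1 \cup \mc{N}$ and $\pl y=L$.

To round $y$, take $\Psi_0 \in \mb{Z}^{\mc{M}(K)}$ with $\pl\Psi_0=L$ by Lemma \ref{linear}(i), and write
\[ y=\tau\Psi_0+(y_1-\tau y_1)+(\bar\tau y_2-\tau y_2)+\tau(y_1+y_2-\Psi_0). \]
The first summand is an integer solution. The others are real combinations of the relations $\mu-\tau\mu$ with $\mu \in \mc{Q}_1$, the relations $\tau_s\mu-\tau\mu$, and the relations $\tau\zeta$ with $\zeta$ as in Lemma \ref{linear}(iii). All of these relations have norm $O(\ell)$ and support in $\mc{Q}_1 \cup \mc{N}$. Rounding their coefficients by Lemma \ref{BF} gives an integer vector $\Psi_1$ on $\mc{Q}_1 \cup \mc{N}$ with $\pl\Psi_1=L$ and $\|\Psi_1\|_\infty \le \ell'$, for an integer $\ell'=O(\ell)$ that does not depend on $L$.

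Finally, take $\rho$ from Lemma \ref{retract} with $X=\supp G$ and $\kappa=\omega$, and let
\[ \mc{Q}=\ell'\Big(\mc{Q}_1+\sum_{\mu \in \mc{N}}|\rho\mu|\Big). \]
By \eqref{thin} and Lemma \ref{retract}(iii), whp $\mc{Q}$ satisfies the stated bounds, as $\omega^{-q}<\sqrt{M}$. We fix such a $\rho$, once for all $L$, and take $\Psi=\rho\Psi_1$. \qed

\section{Absorbers} \label{sec:abs}

\subsection{Exchanges}

The following configuration and its construction are due to Keevash \cite[Lemma 3.1]{K3}; see also \cite{DKP}.

\begin{lemma} \label{exchange}
For any shape $A$ there are sets $\Upsilon^\pm$ of partite maps $[q] \to [q] \times [h]$, with members $\phi \in \Upsilon^+$ and $\phi_B \in \Upsilon^-$ for $B \in E_A$, such that
\begin{enumerate}
\item each map on $r$ positions extends to the same number, $0$ or $1$, of members of $\Upsilon^+$ and of $\Upsilon^-$,
\item $\phi_B$ agrees with $\phi$ exactly on $B$, and the sets $\phi_B([q] \sm B)$ are disjoint,
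\item if $F$ is the union of the images of $\phi$ and the $\phi_B$, then each member of $\Upsilon^\pm$ meets $F$ within a single one of these images.
\end{enumerate}
\end{lemma}

\nib{Proof.}
Take a prime $p_0 \in [q,2q]$, let $\mc{C}=\mc{C}(\mb{F}_{p_0})$, and view vectors as partite maps. Then $\mc{C}$ and its coset $\mc{C}+1_{[q] \sm B}$ satisfy (i), and their members $0$ and $1_{[q] \sm B}$ agree exactly on $B$.

Start with $\Upsilon^+=\Upsilon^-=\{\phi\}$. In a \emph{$B$-step} we take the member $\chi$ of $\Upsilon^-$ extending $\phi|_B$, and a copy of the above pair in which $0$ is identified with $\chi$ and all other vertices are new. We add $\mc{C} \sm \{0\}$ to $\Upsilon^+$, and replace $\chi$ in $\Upsilon^-$ by the coset. This preserves (i), and the member of $\Upsilon^-$ extending $\phi|_B$ now has new vertices at all positions outside $B$.

For each $B \in E_A$ in turn, perform two $B$-steps, and let $\phi_B$ be the resulting member of $\Upsilon^-$ extending $\phi|_B$. The second copy consists of $\phi(B)$ and vertices created in these two steps. So none of its members extends any other $\phi|_{B'}$, and later steps never use the vertices created in the second step. This gives (ii) and (iii). We use at most $4qQ \le h$ vertices at each position. \qed

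\subsection{The construction}

\begin{lemma} \label{absorber}
Let $R \sub K$ be $t^{-k^3-1}$-bounded. Then there are an $M^{-2}$-bounded set $Y \sub \supp G \sm R$ and a set $\mc{F}$ of molecules, with each $r$-set in at most $n^{1/3}$ members, such that $L+Y$ has a decomposition contained in $\mc{F}$ for every lattice vector $L \sub R$.
\end{lemma}

\nib{Proof.}
Take $\mc{Q}$ from Lemma \ref{intabs}. We apply Lemma \ref{greedy} three times, forbidding the $r$-sets of $R$, of $\mc{Q}$ and of all molecules from earlier steps. We only permit solutions whose new atoms lie in $\supp G$. Let $Y_i$ be the set of new atoms from Step $i$, and let $Y=Y_1 \cup Y_2 \cup Y_3$. We regard repeated elements of a multiset as distinct objects.

\medskip
\emph{Step 1: labels.} Two occurrences of an atom may cancel although their labels differ. We use octahedra (as in \cite{GJ}) to move such cancellations onto distinct atoms of $G$.

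Consider each ordered pair $\pi=(\xi,\xi')$ of elements of $\tpl\mc{Q}$ with the same atom, say $\xi=(A,\psi)$ and $\xi'=(A',\psi\sigma)$, where $\psi \in \Phi_B$. The task is to choose $z:B \to V$ and maps $\chi,\chi'$ on the missing positions so that
\[ \mu_C=(A,\psi_C \cup \chi) \quad \text{and} \quad \mu'_C=(A',\psi_C\sigma \cup \chi') \]
are molecules for all $C \sub B$. Here $\psi_C$ agrees with $z$ on $C$ and with $\psi$ elsewhere. The anchor is the image of $\psi$. Applying extendability to $(z,\chi)$ and then to $\chi'$, we can use Lemma \ref{greedy} with $\kappa=\omega^2$ and $b=M^2\eta$.

Let $\Psi_\pi=\sum_C(-1)^{|C|}(\mu_C-\mu'_C)$. All labels that use $\chi$ or $\chi'$ cancel, so
\[ \tpl\Psi_\pi=\sum_{C \sub B}(-1)^{|C|}\big((A,\psi_C)-(A',\psi_C\sigma)\big)=\xi-\xi'+O^-_\pi-O^+_\pi. \]
Here $O^-_\pi$ and $O^+_\pi$ each contain one label for each of the atoms $\gamma^A(\psi_C)$ with $C \ne \es$. Let $O^0_\pi$ contain one label for each remaining new atom of the task. Put
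\[ \mc{Q}'=\mc{Q}+\sum_\pi|\Psi_\pi| \quad \text{and} \quad \Xi=\tpl\mc{Q}'+\sum_\pi (O^-_\pi+O^0_\pi). \]
Both multisets are $O(M^3\eta)$-bounded, and have each $r$-set in $O(M^2)$ members. A \emph{bundle} is a molecule of $\mc{Q}'$ together with a choice, for each of its labels, of an element of $\Xi$ equal to that label. We claim that for every lattice vector $L \sub R$,
\begin{equation} \label{split}
\Xi \text{ can be partitioned into bundles and one label for each atom of } L \cup Y_1.
\end{equation}

Indeed, write $L=\pl\Psi$ with $|\Psi| \le \mc{Q}$. Matching positive and negative labels of each atom gives $\tpl\Psi=\tilde{L}+\sum_{(\xi,\xi') \in \mc{P}}(\xi-\xi')$, where $\mc{P}$ is a set of our pairs and $\tilde{L}$ has one label for each atom of $L$. Let $\Psi'=\Psi-\sum_{\pi \in \mc{P}}\Psi_\pi$. Then $\mc{Q}'-\Psi'$ is non-negative and supported in $\mc{Q}'$, and
\[ \Xi=\tpl(\mc{Q}'-\Psi')+\tilde{L}+\sum_{\pi \in \mc{P}}O^+_\pi+\sum_{\pi \notin \mc{P}}O^-_\pi+\sum_\pi O^0_\pi. \]
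This proves \eqref{split}.

\medskip
\emph{Step 2: caps.} Extend each element $\xi$ of $\Xi$ to a molecule, called its \emph{cap}. (The new atoms of a cap play the role of an anti-edge in \cite{DP}.) For every bundle containing $\xi$, the new vertices must avoid its molecule and the caps already chosen for its other elements. This excludes $O(M^4)$ vertices. So Lemma \ref{greedy} applies with $\kappa=\omega$ and $b=M^3\eta$, and the caps are $M^4\eta$-bounded.

\medskip
\emph{Step 3: exchanges.} For each bundle, of shape $A$ say, embed the configuration of Lemma \ref{exchange} so that $\phi$ is its molecule, the $\phi_B$ are its caps, and all members of $\Upsilon^\pm$ become molecules of shape $A$. The roots are distinct by Step 2. By (iii) this is an extension, and the molecule and its caps serve as anchors. Each molecule of $\mc{Q}'$ and each element of $\Xi$ belongs to $O(M^{2Q})$ bundles. So Lemma \ref{greedy} applies with $\kappa=\omega$ and $b=M^{2Q+4}\eta$, and $Y$ is $M^{-2}$-bounded.

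Let $\mc{F}$ consist of the caps and all molecules of the exchanges. An $r$-set lies in $O(M^2)$ caps and $O(M^{2Q+2})$ anchors, and is new in at most one exchange. So it lies in at most $n^{1/3}$ members of $\mc{F}$.

\medskip
\emph{Absorption.} By (i) and (iii), each exchange can be used in two ways. The members of $\Upsilon^-$ other than the caps decompose its new atoms. The members of $\Upsilon^+$ other than $\phi$ decompose its new atoms together with the new atoms of its caps.

Given $L$, use the second way for the bundles in \eqref{split}, and the first way for all other bundles. For each remaining element of $\Xi$, use its cap. This covers each atom of $L \cup Y$ exactly once. Every molecule used has a new $r$-set from its own task, so none is repeated. \qed

\section{Proof of the main theorem} \label{sec:proof}

We use the following form of the nibble, due to Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}.

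\begin{theo} \label{nibble}
Let $\alpha \in (0,1)$, $s \ge 2$, $\varepsilon=\alpha/50s^2$ and $\Delta \ge \Delta_0(\alpha,s)$. Let $\mc{H}$ be an $s$-graph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\alpha}$, and at most $\exp(\Delta^{\varepsilon^2})$ edges. Take at most $\exp(\Delta^{\varepsilon^2})$ non-negative weight functions $w$ on its edges, each with $w(\mc{H}) \ge \Delta^{1+\alpha}\max_e w(e)$. Then some matching has weight $(1 \pm \Delta^{-\varepsilon})w(\mc{H})/\Delta$ for each $w$.
\end{theo}

\nib{Proof of Theorem \ref{main}.}
Let $y$ be the weights given by regularity. Note that all $G_x=O(1/\omega)$.

\medskip
\emph{Reserve.} Let $\beta=t^{-k^3-2}$. Lemma \ref{sparse} with singleton classes, together with Chernoff, gives a set $R^* \sub K$ that is $\beta^{k+1}$-extendable and $O(\beta)$-bounded. By Lemma \ref{greedy}, extend the atoms of $R^*$ to molecules in $K$ with no atoms in common. Their atoms form a lattice vector $R$, with $R^* \sub R \sub K$, which is $t^{-k^3-1}$-bounded.

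Take $Y$ and $\mc{F}$ from Lemma \ref{absorber}. The case $L=\es$ shows that $Y$ is in the lattice, and so is $G'=G-R-Y \ge 0$. As $R+Y$ is $2M^{-2}$-bounded, $X=\supp G'$ is $\omega/2$-extendable.

\medskip
\emph{Boost.} As in \cite{GKLO}, we improve the regularity before the nibble. Let $y'_\mu=y_\mu\prod_{x \in \mu}G'_x/G_x$. This vanishes outside $\mc{M}(X)$, and is $\Omega(\omega^{Q+1}n^{r-q})$ on $\mc{M}(X)$. Only $O(M^{-2}n^{q-r})$ molecules through a given atom have another atom in $R+Y$. Hence
\[ \|G'-\pl y'\|_\infty=O((c+M^{-2})/\omega)=O(\omega^{k-1}). \]
By Lemma \ref{linear}(ii), we can remove this error by changing each weight on $\mc{M}(X)$ by $O(\omega^{k-q-1}n^{r-q})$. As $\omega<\omega_0$, we obtain $y''$ with $\pl y''=G'$ and $0 \le y''_\mu \le 2\omega^{-1}n^{r-q}$.

\medskip
\emph{Nibble.} Let $\Delta=n^q$. We define a $(Q+2)$-graph $\mc{H}$ whose vertices include $G'_x$ copies of each atom $x$, and one vertex for each molecule. For $\mu \in \mc{M}(X) \sm \mc{F}$ there are $g_\mu=\prod_{x \in \mu}G'_x$ ways to choose a copy of each of its atoms. For each way, take $\lfloor \Delta y''_\mu/g_\mu \rfloor$ edges consisting of these copies, the vertex $\mu$, and enough extra vertices of degree one.

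All degrees are at most $\Delta$. A copy of an atom has degree at least $(1-n^{-1/2})\Delta$, since omitting $\mc{F}$ costs $O(\Delta\omega^{-1}n^{-2/3})$ and rounding costs $O(\omega^{-Q}n^{q-r})$. Two atoms of a molecule span at least $r+1$ vertices, and the vertex $\mu$ has degree at most $\Delta y''_\mu$, so all codegrees are $O(\Delta/\omega n)$.

Apply Theorem \ref{nibble} with $\alpha=1/2q$, so that $\Delta^{-\varepsilon} \le n^{-2/k}$. We use one weight function for each $(r-1)$-set $f$ lying in at least $n^{2/3}$ members of $G'$: it counts the atoms of an edge that contain $f$. The matching gives a set $\mc{D}_1$ of distinct molecules outside $\mc{F}$ such that $L_1=G'-\pl\mc{D}_1 \ge 0$. Every $(r-1)$-set lies in $O(\omega^{-1}n^{1-2/k})$ members of $L_1$, so $L_1$ is $n^{-1/k}$-bounded.

\medskip
\emph{Cover and absorb.} Extend each element of $L_1$ to a molecule outside $\mc{D}_1 \cup \mc{F}$ whose other atoms lie in $R^*$. An atom lies in $O(n^{1/3})$ members of $\mc{D}_1 \cup \mc{F}$, and $\beta^{2k+2} \ge n^{-9/k^2}$. So Lemma \ref{greedy} applies with $\kappa=\beta^{k+1}$ and $b=n^{-1/k}$. We obtain a set $\mc{D}_2$ of molecules such that $\pl\mc{D}_2-L_1$ is a subset of $R^*$.

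Now $L=G-Y-\pl\mc{D}_1-\pl\mc{D}_2$ is a subset of $R$ and lies in the lattice. Lemma \ref{absorber} gives a decomposition $\mc{D}_3 \sub \mc{F}$ of $L+Y$. Then $\mc{D}_1 \cup \mc{D}_2 \cup \mc{D}_3$ is a decomposition of $G$. \qed

\section{Coloured and directed hypergraphs} \label{sec:di}

We now consider the setting of \cite[section 7]{KC}, which allows parts, colours and directions together. An \emph{arc} is an injection with domain $[r]$, and an \emph{$r$-digraph} is a set of arcs.

\begin{defn}
Fix a partition of $[q]$, and let $\Sigma$ be the group preserving each part. Let $\Phi$ be \emph{exactly} $\Sigma$-adapted: for $\psi \in \Phi_B$ and a bijection $\sigma$ onto $B$, we have $\psi\sigma \in \Phi$ iff $\sigma \in \Sigma^B$. Fix a group $\Lambda^d \le S_r$ for each colour $d \in [D]$. A family $\mc{H}$ of coloured $r$-digraphs on $[q]$ is \emph{canonical} if
\begin{enumerate}
\item for an arc $e$ of colour $d$, the part containing $e(i)$ depends only on $d$ and $i$,
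\item the arcs of any $H \in \mc{H}$ on any $r$-set, if there are any, have one colour $d$ and form a coset $e\Lambda^d$.
\end{enumerate}
Let $G$ be a coloured $r$-multidigraph on $V$. An \emph{$\mc{H}$-decomposition} of $G$ is a set of pairs $(H,\phi) \in \mc{H} \times \Phi_q$ with $\sum \phi H=G$. An \emph{integral} one allows integer coefficients. We call $G$ \emph{$(\mc{H},c,\omega)$-regular} if the pairs with $\phi H \le G$ have weights in $[\omega n^{r-q},\omega^{-1}n^{r-q}]$ for which the weighted sum of the $\phi H$ is $(1 \pm c)G$. Let $G^H$ be the set of $\psi \in \Phi_r$ that take each arc of $H$ within their domain to an arc of $G$ of the same colour.
\end{defn}

\begin{theo} \label{master}
Let $\mc{H}$ be canonical and let $n,\omega,c$ be as in Theorem \ref{main}, for suitable $n_0(q,D)$ and $\omega_0(q,D)$. Suppose $G$ is $(\mc{H},c,\omega)$-regular and each $(\Phi,G^H)$ is $(\omega,h)$-extendable. Then $G$ has an $\mc{H}$-decomposition iff it has an integral $\mc{H}$-decomposition.
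\end{theo}

\nib{Proof.}
We apply Theorem \ref{main} with $\mc{A}=\mc{H}$, using vectors with a coordinate $(d,\pi)$ for each colour $d$ and injection $\pi:[r] \to [q]$. Let $\gamma^H_\theta$ be $1$ at $(d,\pi)$ if $\theta\pi$ is an arc of $H$ of colour $d$, and $0$ otherwise. Encode an arc $e$ of colour $d$ by the indicator vector of all $(\psi,d,\pi)$ with $\psi \in \Phi_r$ and $\psi\pi=e$. Distinct coloured arcs have disjointly supported encodings.

By exact adaptedness, $\pl(H,\phi)$ encodes $\phi H$, and each atom encodes a coset $e\Lambda^d$ in colour $d$. Distinct cosets are disjoint, so $\gamma$ is elementary. Under this encoding, regularity, extendability and the existence of an integral decomposition are the hypotheses of Theorem \ref{main}. \qed

In \cite[Theorem 7.4]{KC} the integral decomposition is replaced by degree conditions. For a single $H$, with one colour and one part, they are as follows. For an injection $\psi:[i] \to V$ with $0 \le i \le r$, the \emph{degree vector} $G(\psi)^*$ records, for each injection $\pi:[i] \to [r]$, the number of arcs $e$ of $G$ with $e\pi=\psi$. One calls $G$ \emph{$H$-divisible} if each $G(\psi)^*$ is an integer combination of the degree vectors of $i$-tuples in $H$. This does not suffice, even when $G$ is the complete $r$-digraph $KD^r_n$, which is clearly regular and extendable.

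\begin{theo} \label{counter}
Let $H$ be the $3$-digraph on $[8]$ with arcs $125$, $126$, $347$ and $438$. Let $n \ge 13$ with $n \equiv 5 \pmod 8$. Then $KD^3_n$ is $H$-divisible, but has no integral $H$-decomposition.
\end{theo}

\nib{Proof.}
The number of arcs is $n(n-1)(n-2) \equiv 4 \pmod 8$, so is divisible by $|H|=4$. For $i \ge 1$, each degree vector of $KD^3_n$ is a multiple of the all-ones vector. This is the sum of the degree vectors in $H$ of
\begin{itemize}
\item the vertices $3$ and $5$, if $i=1$,
\item the ordered pairs $34$, $15$, $51$, $25$ and $52$, if $i=2$,
\item the six orderings of $\{1,2,5\}$, if $i=3$.
\end{itemize}
Thus $KD^3_n$ is $H$-divisible.

Suppose there is an integral decomposition. Its coefficients sum to $n(n-1)(n-2)/4$, which is odd. Now fix distinct vertices $u,v$. The number of arcs beginning $uv$ is $n-2$, which is odd. A copy $\phi H$ contains one such arc if $\{\phi(3),\phi(4)\}=\{u,v\}$, and zero or two otherwise. So the coefficients of the copies with $\{\phi(3),\phi(4)\}=\{u,v\}$ have an odd sum. Adding over unordered pairs, the sum of all coefficients has the parity of $\binom{n}{2}$. This is even, a contradiction. \qed

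Hence Theorems 6.6, 6.10 and 7.4 of \cite{KC} need an amended hypothesis. The step that fails is the passage from degree conditions to an integral decomposition, made there through Lemma 4.13. Our proof of Theorem \ref{main} makes no use of that step. As an integral decomposition is necessary, Theorem \ref{master} gives the decomposition sought in these theorems whenever it exists.

\section{Perspectives} \label{sec:end}

Theorem \ref{counter} reopens the problem of giving explicit divisibility conditions for general directed hypergraphs. Its obstruction comes from the reversal of a pair of vertices, so one may expect a full answer to involve the action of the symmetric groups on the lattices of degree vectors.

We have made no attempt to optimise the parameters. Our proof allows $\omega$ to be as small as $n^{-\delta}$ with $\delta=2^{-27q^2}$, and it would be interesting to know the best possible $\delta$.

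\end{document}
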